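# Multiterminal Zero-Rate Testing Without Full Support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several terminals observe the components of $n$ independent samples and exchange $o(n)$ bits to decide between two joint distributions. Shalaby and Papamarcou (1992) showed that the best error exponent is attained by tests that use only marginal frequencies, provided every combination of symbols is possible under the alternative. We remove this positivity condition for mutually absolutely continuous hypotheses. The result holds for every support with up to three terminals, and for any number of terminals if no two of them observe a common variable. We obtain the Stein exponent with a strong converse, its second-order term, and the tradeoff between the two error exponents, all for interactive protocols. The main tool is that, when the marginals are held fixed, the probability of a product set is an analytic function of the joint distribution, with bounds independent of $n$.

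## 1 Introduction

How much can a group of observers learn about the dependence between their data if they can hardly communicate? Each of them can report how often each symbol occurred. This reveals the marginal distributions, and it gives a test with an explicit error exponent (Han, 1987). Shalaby and Papamarcou (1992) proved that no protocol of sublinear length does better if the alternative hypothesis has full support.

Full support excludes every source with a hard constraint, such as a conservation law, a parity check, or a ranking. The classical proof cannot do without it. That proof lets each terminal alter a small fraction of its symbols, and under a hard constraint a single alteration can make the data impossible. Constraints could also conceivably help the terminals, since they let short messages, such as sums and hashes, be checked against each other. To our knowledge, the optimal exponent for general constrained sources has remained open.

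We show that constraints shared by the two hypotheses do not help. Our first result (Theorem 1) says that $\ell$ bits of interactive communication improve the logarithm of the error probability of the marginal test by at most $O(\ell\log(2+n/\ell))$. This determines the zero-rate Stein exponent and, for short protocols, the second-order term. Our second result (Theorem 2) determines the tradeoff when both errors decay exponentially. Both hold for all supports with two or three terminals. With more terminals, they hold if no two terminals observe a common variable.

The reason is a rigidity property. The data that produce a given transcript form a product set. Move the joint distribution along a line on which the marginals are constant. The probability of the product set is then a polynomial of degree up to $n$, and it could in principle change on the scale $n^{-1/2}$. We show that it is bounded by $1$ on a complex neighborhood that does not shrink with $n$ (Theorem 3). Such a function cannot be exponentially small on one interval unless it is exponentially small on all others.

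Two cases are not settled here. One is that of four or more terminals with an arbitrary pattern of common variables. The other is that of a null hypothesis with strictly smaller support than the alternative, which contains a problem on arithmetic progressions (Remark 1).

Section 2 reviews earlier work, and Section 3 sets up the model. Section 4 describes two benchmarks. Section 5 states the results on testing, and Section 6 states the rigidity property behind them. Section 7 explains the proofs, and Section 8 discusses the assumptions. The Appendix contains the full proofs.

## 2 Related Work

### 2.1 Zero-Rate Testing

Ahlswede and Csiszár (1986) and Han (1987) studied testing under communication constraints. Han's one-bit scheme and the converse of Shalaby and Papamarcou (1992) give the zero-rate Stein exponent under positivity. Han and Kobayashi (1989) and Han and Amari (1998) give the tradeoff between the exponents. Zhao and Lai (2015, 2016) treat many terminals, and Katz, Piantanida, and Debbah (2016) treat interaction. Ueta and Kuzuoka (2014) relax positivity for two terminals with common information. Recent work on noisy links builds on the same converse (Bouette and Wigger, 2025).

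Watanabe (2018) is closest to Theorem 1. He finds the second-order term for two terminals, full support, and encoders that depend only on empirical distributions. He also points out that the known results are sensitive to the support.

### 2.2 Product Sets in Correlated Spaces

Under full support, reverse hypercontractivity bounds the probability of a product set from below in terms of the measures of its sides (Mossel, Oleszkiewicz, and Sen, 2013). Without full support, no such bound exists. Hązła, Holenstein, and Mossel (2018) recover lower bounds for some distributions when all sides are the same set. Their general bounds are far too small for sets of measure $e^{-o(n)}$.

### 2.3 XOR Games

Words that cancel for every player were introduced as refutations of entangled XOR games by Bene Watts, Harrow, Kanwar, and Natarajan (2019). Braverman and Minzer (2026) turn such words into Cauchy–Schwarz arguments that tensorize. Lemma 3 is their argument, restated for integer phases.

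The three-terminal case of Lemma 2 is an integer analogue of a theorem of Bene Watts and Helton (2023). The remaining case uses a standard commutator argument for subdirect products (see Bridson and Miller, 2009).

### 2.4 Analytic Methods

We detect analyticity through the decay of a Fourier transform with a Gaussian window. This is the criterion of Bros and Iagolnitzer, and we use Lebeau's inversion formula (see Delort, 1992). We bound the transform by generating many samples from few, a device related to the dimension reduction of Ghazi, Kamath, and Raghavendra (2018).

## 3 The Model

There are $k\ge2$ terminals, and terminal $j$ has a finite alphabet $\Sigma_j$. Logarithms are natural unless a base is shown, and $D(\cdot\|\cdot)$ is relative entropy.

### 3.1 Terminals' Observations

The null hypothesis $P$ and the alternative $Q$ are distributions with the same support $\Omega\subset\Sigma_1\times\dots\times\Sigma_k$. We assume that every symbol occurs in some point of $\Omega$. Samples $\omega_1,\dots,\omega_n$ are drawn independently from one of the hypotheses, and terminal $j$ sees their $j$-th coordinates.

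Two terminals are *connected* if every function on $\Omega$ that each of them can compute alone is constant. The support is *tame* if some set of at most three terminals contains every pair that is not connected. Thus every support is tame if $k\le3$, and every pairwise connected support is tame.

### 3.2 Protocols

In an *$\ell$-bit protocol*, the terminals take turns writing a total of at most $\ell$ bits on a public board. They may use public and private randomness. The transcript and the public randomness determine whether $P$ is accepted. A decision maker with observations of her own counts as a terminal and writes the last bit.

A *box* is a set $A_1\times\dots\times A_k$ with $A_j\subset\Sigma_j^n$. Once all randomness is fixed, a protocol partitions the data into at most $2^\ell$ boxes, on each of which the decision is constant.

Let $\alpha$ be the probability of rejecting under $P$, and let $\beta$ be the probability of accepting under $Q$. We write $\beta_n(\varepsilon,\ell)$ for the infimum of $\beta$ over $\ell$-bit protocols with $\alpha\le\varepsilon$.

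### 3.3 Leading Example

Each sample is a ranking of $k\ge3$ terminals, and each terminal sees its own rank. The ranking is an even permutation with probability $p$ under $P$ and $q$ under $Q$, where $p,q\in(0,1)$ are distinct. Given its parity, it is uniform.

All marginals are uniform, and every pair of terminals is connected. Changing one terminal's symbol always leaves the support. For $k=3$, the problem also cannot be reduced to two parties by merging terminals, since any two terminals together see the entire sample.

## 4 Centralized and Marginal Tests

With unlimited communication, the best exponent of $\beta$ is $D(P\|Q)$ by Stein's lemma.

For the second benchmark, let
$$E=\min\{D(R\|Q): R\text{ is a distribution on }\Omega\text{ with the same marginals as }P\}.$$
Since $P$ is feasible and positive on $\Omega$, so is the minimizer $P^*$. The Lagrange conditions give functions $a_j:\Sigma_j\to\mathbb R$ such that
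$$\imath(x):=\log\frac{P^*(x)}{Q(x)}=\sum_j a_j(x_j)\qquad\text{for all }x\in\Omega.$$
Hence $\imath$ has mean $E$ under both $P^*$ and $P$. Let $V$ be its variance under $P$, and let $S=\sum_{i\le n}\imath(\omega_i)$. Since $e^S$ has mean $1$ under $Q^n$,
$$Q^n(S\ge\tau)\le e^{-\tau}\qquad\text{for every }\tau. \tag{1}$$

The terminals can compute $S$ by announcing their empirical distributions. This takes at most
$$\ell_0(n)=\lceil\log_2(n+1)\rceil\sum_j|\Sigma_j|$$
bits. We call a threshold test on $S$ a *marginal test*.

The exponent $E$ is attainable even with one bit per terminal. Terminal $j$ reports whether its sum of $a_j$ is at least its $P$-mean minus $n^{2/3}$, and $P$ is accepted if all reports are positive. Then $\alpha\to0$, and $\beta\le e^{-nE+kn^{2/3}}$ by (1).

## 5 Zero-Rate Testing

Our first result bounds the advantage of any protocol over the marginal test. Let $\Phi$ be the standard normal distribution function.

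**Theorem 1 (Marginal tests are optimal).** *Let $P$ and $Q$ have the same tame support, and let $\varepsilon\in(0,1)$. There is $C$ such that for all sufficiently large $n$ and all $\ell\ge\ell_0(n)$,*
$$-C\;\le\;-\log\beta_n(\varepsilon,\ell)-nE-\sqrt{nV}\,\Phi^{-1}(\varepsilon)\;\le\;C\ell\log\Big(2+\frac n\ell\Big).$$

Together with the one-bit test and monotonicity in $\ell$, this gives the Shalaby–Papamarcou formula without positivity.

**Corollary 1.** *Under the same assumptions, if $k\le\ell_n=o(n)$, then $-\frac1n\log\beta_n(\varepsilon,\ell_n)\to E$.*

If $\ell_0(n)\le\ell_n=o(\sqrt n/\log n)$, Theorem 1 also identifies the second-order term as $\sqrt{nV}\,\Phi^{-1}(\varepsilon)$. Some such restriction is needed. The terminals can disclose a number of samples proportional to $\ell$, and using the true likelihood ratio on a disclosed sample raises the mean of the statistic by $D(P\|Q)-E$.

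In the leading example, $P^*=Q$ and $E=V=0$. So no zero-rate protocol makes $\beta$ exponentially small, although $D(P\|Q)>0$.

Our second result lets both errors decay exponentially. For $r>0$, define
$$H(r)=\min\{D(R'\|Q): R,R'\text{ on }\Omega\text{ have the same marginals and }D(R\|P)\le r\}.$$

**Theorem 2 (The exponent tradeoff).** *Let $P$ and $Q$ have the same tame support, and let $r>0$. Every sequence of $o(n)$-bit protocols with $\liminf-\frac1n\log\alpha\ge r$ satisfies $\limsup-\frac1n\log\beta\le H(r)$. A sequence of $\ell_0(n)$-bit protocols attains this bound.*

## 6 Probabilities of Boxes

Both theorems follow from a statement that does not mention protocols. For distributions $R,R'$ on $\Omega$, a box $B$, and $\zeta\in\mathbb C$, put $R_\zeta=R+\zeta(R'-R)$ and
$$F_B(\zeta)=\sum_{(\omega_1,\dots,\omega_n)\in B\cap\Omega^n}\ \prod_{i\le n}R_\zeta(\omega_i).$$
When $R_t$ is a distribution, $F_B(t)=R_t^n(B)$.

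**Theorem 3 (Boxes are rigid).** *Let $R$ and $R'$ have the same tame support and the same marginals. There are $r_0>0$ and $C$ such that the following hold for every $n$ and every box $B$.*

1. *$|F_B(\zeta)|\le1$ whenever $\zeta$ is within distance $r_0$ of $[0,1]$.*
2. *If $L\ge1$ and $R^n(B)\ge e^{-L}$, then $R'^n(B)\ge\exp\big(-CL\log(2+n/L)\big)$.*

Equal marginals are necessary. Otherwise, a box that checks one terminal's frequencies has probability near $1$ under $R$ and exponentially small probability under $R'$.

## 7 Proof Outlines

### 7.1 About the Proof of Theorem 3

We first hide a sign in a shuffled list of points of $\Omega$. The sign tilts the joint frequencies in the list in the direction $\pm(R'-R)$, but it does not affect any terminal's view (Lemma 4). Tameness yields a word in such lists that cancels for every terminal, while the hidden signs do not cancel (Lemma 2). By repeated use of the Cauchy–Schwarz inequality, a box then has exponentially small correlation with a typical character of $N$ hidden signs (Lemma 3).

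Next, the terminals draw all $n$ samples from only $N$ lists, using public random weights. With half-normal weights, the samples have distribution $R_{t+Y}$, where $Y$ is a Gaussian combination of the hidden signs. The correlation bound becomes a bound on the Fourier transform of $F_B$ in a window of width about $N^{-1/2}$, at a frequency of order $N$. Since $N$ is unrelated to $n$, this holds at every scale, and analyticity follows.

The second claim follows from the first because smallness of a bounded holomorphic function propagates.

### 7.2 About the Proofs of Theorems 1 and 2

A short protocol with $\alpha\le\varepsilon$ accepts on a box that is not too small under $P$ and on which $S$ is not too large. Theorem 3 shows that the box is not too small under $P^*$. The bound on $S$ then transfers the estimate from $P^*$ to $Q$. For Theorem 2, we use the pair $(R,R')$ from the definition of $H(r)$ in place of $(P,P^*)$.

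## 8 Discussion

**Remark 1 (Unequal supports).** If $P$ charges a point that $Q$ does not, disclosing a constant number of samples gives $\alpha\le\varepsilon$ and $\beta=0$. The remaining case is that the support of $P$ is strictly smaller. The classical theorem covers it when $Q$ has full support.

A general solution would have consequences in additive combinatorics. Let $x$ be uniform in $\mathbb F_3$, and let $d$ be independent and uniform in $\{0,1\}$. Let $P$ be the law of $(x,x,x)$ and $Q$ the law of $(x,x+d,x+2d)$. The marginals agree, so the formula predicts exponent $0$.

Suppose $A\subset\mathbb F_3^n$ has density $e^{-o(n)}$ and contains no three-term progression with a nonzero difference in $\{0,1\}^n$. Then $e^{o(n)}$ translates of $A$ cover $\mathbb F_3^n$. The first terminal names a translate containing its data, and the others confirm that it contains theirs. This gives $\alpha=0$ and $\beta=2^{-n}$. So the formula for this one pair would imply that all such sets have exponentially small density. We know of no such bound.

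**Remark 2 (Other supports).** Tameness is used only to apply Lemma 2. If that lemma holds for all systems, then Theorems 1–3 hold for all supports. We leave this question about free groups open.

**Remark 3 (The logarithm).** We do not know whether the factor $\log(2+n/L)$ in Theorem 3 is needed. It enters only when we pass from a short interval of distributions to its endpoint.

# APPENDIX

## A Preliminaries

We use two facts from complex analysis (see Ransford, 1995).

- *Two-constants theorem.* Let $f$ be holomorphic on a bounded domain and continuous on its closure. Suppose $|f|\le M$ on the boundary and $|f|\le m\le M$ on a boundary segment. Then $|f(\zeta)|\le m^{h}M^{1-h}$, where $h>0$ is the harmonic measure of the segment seen from $\zeta$. For the diameter of a half-disc, $h\to1$ as $\zeta$ approaches the center.
- *Three-circles theorem.* If $f$ is holomorphic on an annulus, then $\log\max_{|w|=s}|f(w)|$ is convex in $\log s$.

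For a group $\mathsf F$, let $\gamma_1(\mathsf F)=\mathsf F$ and $\gamma_{r+1}(\mathsf F)=[\gamma_r(\mathsf F),\mathsf F]$. Normal subgroups satisfy $[A,B]\subset A\cap B$. The quotient $\gamma_r/\gamma_{r+1}$ is abelian and is generated by $r$-fold commutators of generators, which are multilinear in it. Hence the endomorphism of a free group that squares each generator acts on $\gamma_r/\gamma_{r+1}$ as the $2^r$-th power.

Finally, we record the inversion formula. Let $F$ be a real polynomial and $J$ a compact interval. Define the entire functions
$$K_\lambda(x)=e^{-\lambda x^2/2}\,\frac{\sin\lambda x}{\pi x},\qquad T_\lambda(\zeta)=\int_JF(y)\,e^{\mathrm i\lambda(\zeta-y)-\lambda(\zeta-y)^2/2}\,dy.$$

**Lemma 1.** *For $t$ in the interior of $J$,*
$$F(t)=\int_JF(y)K_1(t-y)\,dy+\lim_{\Lambda\to\infty}\frac1{2\pi}\operatorname{Re}\int_1^\Lambda\Big(T_\lambda(t)-\frac{\mathrm i}{\lambda}T_\lambda'(t)\Big)d\lambda.$$

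*Proof.* Let $I_\lambda=\int_JF(y)K_\lambda(t-y)\,dy$. Write $(F\mathbf 1_J)(t-x)=F(t)+xq(x)$, where $q$ is bounded on $\mathbb R$. As $\lambda\to\infty$, we have $\int|xK_\lambda(x)|\,dx\to0$ and
$$\int K_\lambda(x)\,dx=\frac1{2\pi}\int_{-\lambda}^{\lambda}\int e^{\mathrm i\xi x-\lambda x^2/2}\,dx\,d\xi=2\Phi(\sqrt\lambda)-1\to1.$$
So $I_\lambda\to F(t)$. Moreover,
$$\partial_\lambda K_\lambda(x)=\frac1\pi\operatorname{Re}\Big[\Big(1+\frac{\mathrm ix}2\Big)e^{\mathrm i\lambda x-\lambda x^2/2}\Big].$$
Inserting the factor $x=t-y$ into the integral defining $T_\lambda(t)$ gives $\mathrm iT_\lambda(t)-T_\lambda'(t)/\lambda$. Therefore $\partial_\lambda I_\lambda=\frac1{2\pi}\operatorname{Re}\big(T_\lambda(t)-\mathrm iT_\lambda'(t)/\lambda\big)$. Integrating over $\lambda$ proves the claim. ∎

## B Hidden Signs

A *system* is a finite set $\mathcal G$ with maps $x_1,\dots,x_k$, where $x_j(g)$ is the view of terminal $j$. Connectedness and tameness are defined as in Section 3.1.

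A *trade* is a function $z:\mathcal G\to\mathbb Z$ that sums to zero on every fiber of every $x_j$. A word $g_1^{s_1}\cdots g_m^{s_m}$ with $g_t\in\mathcal G$ and $s_t=\pm1$ is *silent* if, for each $j$, the word $x_j(g_1)^{s_1}\cdots x_j(g_m)^{s_m}$ is trivial in the free group on the views of $j$. Its *content* is $\sum_ts_t\mathbf 1_{g_t}$.

The content of a silent word is a trade. The next lemma is a converse.

**Lemma 2.** *For every trade $z$ in a tame system, there is an integer $q\ne0$ such that $qz$ is the content of a silent word.*

*Proof.* Number the terminals so that each terminal $j\ge4$ is connected to all others. We use induction on $k$. For $k=0$, every word is silent. Let $k\ge1$, so that $z$ sums to zero.

**Step 1 (Reduction).** For a set $I$ of terminals, let $\sim_I$ be the equivalence relation generated by equality of $x_j$ for $j\in I$. We may assume that $\sim_{\{1,\dots,k\}}$ has one class. For $k\ge4$, this is automatic. For $k\le3$, each class is a tame system on which $z$ is a trade, and we can concatenate suitable powers of the words for the classes.

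Fix $o\in\mathcal G$. Let $\mathsf F$ be the free group on $\mathcal G\setminus\{o\}$, with the convention $o=1$. Let $\mathsf F_j$ be the free group on the views of $j$ other than $x_j(o)$, with $x_j(o)=1$. The map $x_j$ induces a surjection $\pi_j:\mathsf F\to\mathsf F_j$. Its kernel $N_j$ is normally generated by the elements $g'g^{-1}$ with $x_j(g)=x_j(g')$.

It follows that $\mathsf F/\prod_{j\in I}N_j$ is free on the classes of $\sim_I$ that do not contain $o$. In particular, $N_1\cdots N_k=\mathsf F$, and $\pi_k(N_j)=\mathsf F_k$ if $j$ and $k$ are connected.

It suffices to find an element of $\bigcap_{j\le k}N_j$ whose exponent sums equal $qz$ on $\mathcal G\setminus\{o\}$, with $q\neq0$. Substituting $go^{-1}$ for each generator $g$ then gives a silent word with content $qz$.

The first $k-1$ terminals form a tame system. By induction, and after setting $o=1$, there is $w\in\bigcap_{j<k}N_j$ with such exponent sums. Since $z$ is a trade, $v=\pi_k(w)$ lies in $\gamma_2(\mathsf F_k)$. We will find
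$$w'\in\gamma_2(\mathsf F)\cap\bigcap_{j<k}N_j\quad\text{with}\quad\pi_k(w')=v,$$
possibly after changing $w$ and $q$. Then $ww'^{-1}$ is the required element.

**Step 2 ($k\le3$).** For $k=1$, use that $\pi_1$ maps $\gamma_2(\mathsf F)$ onto $\gamma_2(\mathsf F_1)$. For $k=2$, we have $\pi_2(N_1)=\mathsf F_2$, so we can take $w'\in[N_1,N_1]$.

For $k=3$, let $A_j=\pi_3(N_j)$ for $j=1,2$. Then $A_1A_2=\mathsf F_3$, both quotients $\mathsf F_3/A_j$ are free, and $v\in A_1\cap A_2$. In $\bar{\mathsf F}=\mathsf F_3/[A_1,A_2]$, the images $\bar A_1$ and $\bar A_2$ commute and generate the group. So $Z=\bar A_1\cap\bar A_2$ is central.

Since $\bar A_1/Z\cong\mathsf F_3/A_2$ is free, $\bar A_1=Z\times B_1$ for a subgroup $B_1$. Likewise, $\bar A_2=Z\times B_2$. Thus $\bar{\mathsf F}=Z\times B_1\times B_2$, and $Z$ meets $\gamma_2(\bar{\mathsf F})$ trivially. The image of $v$ lies in both. Hence $v\in[A_1,A_2]=\pi_3([N_1,N_2])$, and we can take $w'\in[N_1,N_2]$.

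**Step 3 ($k\ge4$).** Let $\psi$ square each generator. It commutes with every $\pi_j$, so it preserves every $N_j$. If $v\in\gamma_r(\mathsf F_k)$ with $r\ge2$, replace $w$ by $\psi(w)w^{-2^r}$. This moves $v$ into $\gamma_{r+1}(\mathsf F_k)$ and multiplies $q$ by $2-2^r\ne0$. After finitely many replacements, $v\in\gamma_{k-1}(\mathsf F_k)$.

Terminal $k$ is connected to all others, so $\pi_k(N_j)=\mathsf F_k$ for all $j<k$. Therefore $\pi_k$ maps $[\cdots[[N_1,N_2],N_3],\dots,N_{k-1}]$ onto $\gamma_{k-1}(\mathsf F_k)$. Choose $w'$ in this subgroup. ∎

The next lemma turns a silent word into a correlation bound. We include the proof because we need frequencies that vary across coordinates.

**Lemma 3 (after Braverman and Minzer, 2026).** *Let $\mathcal G$ be a system with at least one terminal, let $\mu$ be a distribution with support $\mathcal G$, and let $b:\mathcal G\to\mathbb Z$. Suppose some silent word has $\sum_ts_tb(g_t)\ne0$. Then there is a continuous function $\rho:\mathbb R\to[0,1]$, less than $1$ outside a countable set, such that*
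$$\Big|\mathbb E\Big[\prod_jf_j\big(x_j(G_1),\dots,x_j(G_N)\big)\,e^{-\mathrm i\sum_i\theta_ib(G_i)}\Big]\Big|\le\prod_{i\le N}\rho(\theta_i)$$
*for all $N$, all real $\theta_i$, and all functions with $|f_j|\le1$. Here $G_1,\dots,G_N$ are independent with law $\mu$.*

*Proof.* Call the supremum of the left-hand side over the $f_j$ the *bias* of the system.

**Step 1 (Gluing).** Given a set $I$ of terminals, form a new system as follows.

- Its points are the pairs $(g,g')$ with $x_j(g)=x_j(g')$ for all $j\in I$.
- Its distribution is that of two samples from $\mu$ that share the views of $I$ and are conditionally independent given them. This distribution has full support.
- Each $j\notin I$ is replaced by two terminals, with views $x_j(g)$ and $x_j(g')$. The terminals in $I$ are removed.
- The function $b$ is replaced by $b(g)-b(g')$.

Conditioning on the views of $I$ in all $N$ coordinates and applying Cauchy–Schwarz shows that the squared bias of the old system is at most the bias of the new one.

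**Step 2 (Choosing $I$).** Read each terminal's word from left to right with a stack. If the current letter is the inverse of the top letter, pop and record $1$. Otherwise, push and record $0$. Since the word is silent, the stack ends empty. The record determines which positions cancel each other.

Let $\sigma\in\{0,1\}^m$ be the lexicographically least record, and let $I$ be the set of terminals with this record. Put $p(t)=t$ if $\sigma_t=0$. If $\sigma_t=1$, let $p(t)$ be the position whose letter is popped at time $t$.

The pairs $(g_t,g_{p(t)})$ with exponents $s_t$ form a word in the glued system. Its second component cancels completely already in the free group on $\mathcal G$. So the new word is silent, and its signed sum of $b$ is unchanged.

We claim that every record in the new system exceeds $\sigma$. Let $j\notin I$. Its first copy keeps its record. For the second copy, let $t$ be the first position at which the record of $j$ differs from $\sigma$. Then $j$ records $1$ and $\sigma_t=0$.

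Before time $t$, terminal $j$ cancels the same positions as $\sigma$, and $p(t)=t$. Thus $x_j(g_{p(u)})=x_j(g_u)$ for all $u\le t$. So the second copy has the same first $t$ record entries as $j$, which proves the claim.

**Step 3 (Conclusion).** The least record strictly increases with each gluing. Hence no terminal remains after some number $d\le2^m$ of gluings. This sequence of gluings does not depend on $N$ or the $\theta_i$.

Let $b^*$ be the function on the final system. Its signed sum along the final word is nonzero, while $\sum_ts_t=0$ because the original word was silent. So $b^*$ is not constant. The final bias is $\prod_i|\mathbb Ee^{-\mathrm i\theta_ib^*}|$, and we can take $\rho(\theta)=|\mathbb Ee^{-\mathrm i\theta b^*}|^{2^{-d}}$. ∎

We now construct the lists that hide a sign. Let $U$ be the uniform distribution on $\Omega$.

**Lemma 4.** *Let $\Omega$ be tame, and let $\delta:\Omega\to\mathbb R$ have zero marginals. There are $\kappa>0$, a finite probability space of slots, a system $\mathcal G$, and a surjection $b:\mathcal G\to\{-1,1\}$ with the following properties.*

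1. *Each $g\in\mathcal G$ places a point of $\Omega$ in each slot, and $x_j(g)$ lists the $j$-th coordinates of these points.*
2. *For each $g$, the point in a random slot has law $U+b(g)\kappa\delta$.*
3. *Some silent word has $\sum_ts_tb(g_t)\ne0$.*

*Proof.* The functions with zero marginals form a subspace with a rational basis. So for small $\kappa>0$, we can write $\kappa\delta$ as a convex combination $\sum_{a\le d}c_a\delta_a$ of rational functions with zero marginals and $\max|\delta_a|<1/|\Omega|$. Choose $M$ such that all the functions $M(U\pm\delta_a)$ are integer-valued. They are also positive.

An element of $\mathcal G$ consists of a sign $b$ and $d$ strings in $\Omega^M$, where string $a$ has empirical distribution $U+b\delta_a$. A random slot is obtained by choosing string $a$ with probability $c_a$ and then a uniform position. This gives the first two properties.

We show that $\mathcal G$ is tame. Let $j$ and $l$ be connected in $\Omega$. Join two distinct symbols of $\Sigma_j$ if they are the $j$-th coordinates of points $\omega,\omega'\in\Omega$ with the same $l$-th coordinate. The resulting graph is connected.

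Consider a view of $j$ and two slots in the same string that carry adjacent symbols. Every point of $\Omega$ occurs in that string. So some $g$ with this view has the corresponding points $\omega,\omega'$ in these two slots. Swapping the points swaps the two symbols of $j$ and leaves the view of $l$ unchanged.

Thus a function computable by both $j$ and $l$ is invariant under swaps of adjacent symbols. Every symbol occurs in every string, so induction on the distance in the graph extends this to all swaps within a string. All views of $j$ are related by such swaps, so the function is constant. Hence $j$ and $l$ are connected in $\mathcal G$.

Let $\mathcal G_\pm=b^{-1}(\pm1)$. Under the uniform distribution on either set, the view of $j$ is uniform on the same set of views. Therefore
$$z=|\mathcal G_-|\,\mathbf 1_{\mathcal G_+}-|\mathcal G_+|\,\mathbf 1_{\mathcal G_-}$$
is a trade, and $\sum_gz(g)b(g)>0$. Lemma 2 gives the third property. ∎

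## C Omitted Proofs From Sections 5 and 6

Throughout, $c$ and $C$ denote positive constants that may change from line to line. They never depend on $n$, the box, or the protocol.

### Proof of Theorem 3

Let $\delta=R'-R$ and $F=F_B$. Choose $\nu\in(0,1]$ and $p>0$ such that $R_t\ge p$ on $\Omega$ for all $t\in J=[-2\nu,1+2\nu]$. Then $0\le F\le1$ on $J$. Define $T_\lambda$ as in Appendix A.

Take $\kappa$, $\mathcal G$, and $b$ from Lemma 4. Choose $\mu$ with support $\mathcal G$ under which $b$ is unbiased, and take $\rho$ from Lemma 3.

**Step 1 (Decay on the real line).** We show that
$$|T_\lambda(t)|\le Ce^{-c\lambda}\qquad\text{for }\lambda\ge1\text{ and }t\in[-\nu,1+\nu]. \tag{2}$$
Let $a=\min\{\nu,\kappa p\}$. Since $|T_\lambda(t)|\le|J|$, we may assume $\lambda\ge2/a^2$. Set
$$N=\lfloor a^2\lambda\rfloor,\qquad h=(N\lambda)^{-1/2},\qquad\theta=\lambda h.$$
Then $hN\le a$ and $\theta\in[1/a,\sqrt2/a]$.

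Let $u_1,\dots,u_N$ be absolute values of standard normal variables, and let $G_1,\dots,G_N$ have law $\mu$, all independent. Then $Y=h\sum_iu_ib(G_i)$ is normal with mean $0$ and variance $1/\lambda$. Hence
$$T_\lambda(t)=\sqrt{2\pi/\lambda}\;\mathbb E\big[(F\mathbf 1_J)(t+Y)\,e^{-\mathrm i\lambda Y}\big].$$
Since $\mathbb Eu_i=\sqrt{2/\pi}<1$, the event $\sum_iu_i>N$ has probability at most $e^{-cN}$.

Fix $u$ with $\sum_iu_i\le N$. Then $|Y|\le a$, so $t+Y\in J$. The weights $w_i=hu_i/\kappa$ have sum $W\le p$, so $R_t-WU$ is nonnegative with total mass $1-W$. Define a random *instruction* as follows.

- With probability $w_i$, it names the index $i$ and a random slot. It produces the point of $G_i$ in that slot.
- With probability $R_t(\omega)-WU(\omega)$, it names and produces the point $\omega$.

Draw $n$ independent instructions, independently of the $G_i$. Given the $G_i$, the $n$ points produced are independent with law
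$$R_t-WU+\sum_iw_i\big(U+b(G_i)\kappa\delta\big)=R_{t+Y}.$$
So they lie in $B$ with conditional probability $F(t+Y)$.

Given the instructions instead, the indicator that the points lie in $B$ has the form $\prod_jf_j(x_j(G_1),\dots,x_j(G_N))$. Applying Lemma 3 and averaging over the instructions gives
$$\Big|\mathbb E\big[F(t+Y)e^{-\mathrm i\lambda Y}\mid u\big]\Big|\le\prod_i\rho(\theta u_i).$$
The mean of the right-hand side over all $u$ is $(\mathbb E\rho(\theta u_1))^N$. The function $\theta\mapsto\mathbb E\rho(\theta u_1)$ is continuous and less than $1$ on the compact range of $\theta$. So this mean is at most $e^{-cN}$. Since $N\ge a^2\lambda/2$, we obtain (2).

**Step 2 (Decay near the real line).** The definition of $T_\lambda$ gives $|T_\lambda(\zeta)|\le|J|e^{2\lambda}$ for $|\operatorname{Im}\zeta|\le1$. Apply the two-constants theorem on the upper and lower half-discs of radius $\nu$ about each point of $[0,1]$, using (2) on the diameter. The harmonic measure of the diameter tends to $1$ at the center.

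So there is $r_0\in(0,\nu/2)$, independent of $n$, $B$, and $\lambda$, such that $|T_\lambda|\le Ce^{-c\lambda}$ within distance $2r_0$ of $[0,1]$. Let $\mathcal D$ be the open $r_0$-neighborhood of $[0,1]$. By Cauchy's estimate, $|T_\lambda'|\le Ce^{-c\lambda}$ on $\mathcal D$.

**Step 3 (The first claim).** By Step 2, the function
$$\Psi(\zeta)=\int_JF(y)K_1(\zeta-y)\,dy+\frac1{2\pi}\int_1^\infty\Big(T_\lambda(\zeta)-\frac{\mathrm i}\lambda T_\lambda'(\zeta)\Big)d\lambda$$
is holomorphic and bounded by $C$ on $\mathcal D$. By Lemma 1, $F=\operatorname{Re}\Psi$ on $[0,1]$. The identity theorem gives $F(\zeta)=\frac12\big(\Psi(\zeta)+\overline{\Psi(\bar\zeta)}\big)$ on $\mathcal D$, so $|F|\le C$ there.

The same bound applies to the box $B^m$ on $nm$ samples, whose polynomial is $F^m$. Letting $m\to\infty$ gives $|F|\le1$ on $\mathcal D$, and hence on its closure.

**Step 4 (The second claim).** Let $\eta=\min\{r_0/4,\sqrt{L/n}\}$, and let $M_\eta$ be the maximum of $F$ on $[1-\eta,1]$. Consider
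$$\zeta(w)=1-\frac\eta2+\frac\eta4\Big(w+\frac1w\Big)\qquad\text{for }1\le|w|\le\frac{r_0}\eta.$$
This map takes values in $\mathcal D$ and sends the unit circle onto $[1-\eta,1]$. It sends the circle of radius $r_0/(2\eta)$ onto an ellipse that encloses $[1-r_0/8,1]$. The three-circles theorem and the maximum principle give
$$|F|\le M_\eta^{\,\log2/\log(r_0/\eta)}\qquad\text{on }[1-r_0/8,1].$$

Now apply the two-constants theorem on $\mathcal D\setminus[1-r_0/8,1]$. It gives
$$e^{-L}\le F(0)\le M_\eta^{\,c/\log(1/\eta)}.$$
So some $t\in[1-\eta,1]$ satisfies $F(t)\ge\exp(-CL\log(1/\eta))$.

Finally, Cauchy–Schwarz gives
$$F(t)^2\le R'^n(B)\Big(\sum_{\omega\in\Omega}\frac{R_t(\omega)^2}{R'(\omega)}\Big)^n=R'^n(B)\Big(1+(1-t)^2\sum_{\omega\in\Omega}\frac{\delta(\omega)^2}{R'(\omega)}\Big)^n\le R'^n(B)\,e^{Cn\eta^2}.$$
Since $n\eta^2\le L$ and $\log(1/\eta)\le C\log(2+n/L)$, the claim follows. ∎

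### Proof of Theorem 1

Let $\tau=nE+\sqrt{nV}\,\Phi^{-1}(\varepsilon)$. There is $C_0$ such that for all large $n$,
$$P^n(S<\tau-C_0)\le\varepsilon\qquad\text{and}\qquad P^n(S\le\tau+C_0)\ge\varepsilon+n^{-1/2}.$$
This follows from the Berry–Esseen theorem if $V>0$, and it is immediate if $V=0$.

**Step 1 (Achievability).** The marginal test with threshold $\tau-C_0$ has $\alpha\le\varepsilon$. By (1), it has $\beta\le e^{-\tau+C_0}$.

**Step 2 (Converse).** Consider an $\ell$-bit protocol with $\alpha\le\varepsilon$. Under $P$, the event that it accepts and $S\le\tau+C_0$ has probability at least $n^{-1/2}$. Call a value of the protocol's randomness *good* if this event has conditional probability at least $1/(2\sqrt n)$. Good values have probability at least $1/(2\sqrt n)\ge2^{-\ell}$.

Fix a good value, and split the protocol's boxes according to the terminals' empirical distributions. This gives at most $2^{2\ell}$ boxes, on each of which $S$ and the decision are constant. So there is an accepting box $B$ with $S\le\tau+C_0$ and $P^n(B)\ge2^{-3\ell}$.

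Theorem 3, applied to $P$ and $P^*$ with $L=3\ell$, gives
$$Q^n(B)\ge e^{-\tau-C_0}(P^*)^n(B)\ge\exp\big(-\tau-C\ell\log(2+n/\ell)\big).$$
Averaging over the randomness loses at most a factor $2^\ell$. ∎

### Proof of Theorem 2

**Step 1 (Achievability).** We use the test of Han and Kobayashi (1989). The terminals announce their empirical distributions and accept if these are the marginals of some $R$ with $D(R\|P)\le r$.

If the test rejects, the joint empirical distribution $\hat R$ satisfies $D(\hat R\|P)>r$. If it accepts, then $D(\hat R\|Q)\ge H(r)$. The method of types gives $\alpha\le(n+1)^{|\Omega|}e^{-nr}$ and $\beta\le(n+1)^{|\Omega|}e^{-nH(r)}$.

**Step 2 (Converse).** Fix $\eta>0$. Take a pair attaining $H(r)$, and mix both of its members with $P$, using the same small weight. This gives $R$ and $R'$ with support $\Omega$ and equal marginals such that
$$D(R\|P)<r\qquad\text{and}\qquad D(R'\|Q)\le H(r)+\eta.$$

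Let $q_n$ be the probability of rejecting when the samples have law $R$. If $\alpha=0$, then $q_n=0$. Otherwise, data processing gives $q_n\log(1/\alpha)-\log2\le nD(R\|P)$. Hence $\limsup q_n<1$.

So, with probability bounded away from zero over the protocol's randomness, some accepting box $B$ has $R^n(B)\ge c\,2^{-\ell_n}$, where $\ell_n=o(n)$ is the length of the protocol. By Theorem 3, $R'^n(B)\ge e^{-o(n)}$, uniformly over these boxes.

By Hoeffding's inequality, the set on which $\log(R'^n/Q^n)>n(H(r)+2\eta)$ has $R'^n$-probability at most $e^{-cn}$. Therefore
$$Q^n(B)\ge e^{-n(H(r)+2\eta)}\big(e^{-o(n)}-e^{-cn}\big).$$
Averaging over the randomness gives $\limsup-\frac1n\log\beta\le H(r)+2\eta$. Since $\eta$ was arbitrary, the theorem follows. ∎

## D Notation

| Symbol | Meaning |
|---|---|
| $k$, $n$, $\ell$ | numbers of terminals, samples, and bits |
| $P$, $Q$, $\Omega$ | null hypothesis, alternative, and their common support |
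| $\alpha$, $\beta$ | error probabilities under $P$ and $Q$ |
| $P^*$, $E$ | minimizer and minimum of $D(\cdot\Vert Q)$ given the marginals of $P$ |
| $\imath$, $S$, $V$ | $\log(P^*/Q)$, its sum over the samples, and its variance under $P$ |
| $H(r)$ | exponent tradeoff |
| $B$, $F_B$ | a box and its probability along the line $R_\zeta$ |
| $\mathcal G$, $x_j$, $b$ | a system, the views, and the hidden sign |
| $T_\lambda$ | Fourier transform of $F_B$ with a Gaussian window |
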